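\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Problem}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}

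\begin{document}

\title[Moving targets in higher dimensions]{Equidistribution for moving targets in higher-dimensional non-archimedean dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a separable endomorphism of $\bP^k$ of degree more than one over an arbitrary complete algebraically closed non-archimedean field, and let $g$ be a dominant rational self-map of $\bP^k$. We show that the solutions of $f^n=g$ equidistribute towards the canonical measure, and that almost all of them are simple, unless three things happen together: the residue characteristic is positive, every repelling cycle of $f$ meets the postcritical set, and $f$ has a pluricanonical eigenform or an invariant distribution. In particular, a generic endomorphism has no exceptional moving target, in any dimension and any characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

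Let $K$ be an algebraically closed field of arbitrary characteristic, complete for a non-trivial non-archimedean absolute value. Let $f$ be an endomorphism of $\bP^k=\bP^k_K$, $k\ge1$, given by forms of degree $d>1$. On the Berkovich projective space $\sP^k$ it has the canonical probability measure
\[
 \mu_f=\lim_{n\to\infty}d^{-kn}(f^n)^*\delta_{\can},
\]
where $\delta_{\can}$ is the Dirac measure at the Gauss point \cite{CL}. By a {\itshape moving target} we mean a dominant rational map $g:\bP^k\dashrightarrow\bP^k$. Put
\[
 \nu_n^g:=\frac{1}{d^{kn}}\sum_{f^n(x)=g(x)}\delta_x,
\]
where $x$ runs, with multiplicity, over the isolated solutions in the domain of $g$. We ask whether
\begin{equation}\label{eq:equi}
 \lim_{n\to\infty}\nu_n^g=\mu_f\quad\text{weakly on }\sP^k.
\end{equation}
For $g=\Id$ this is the equidistribution of periodic points.

For $k=1$, \eqref{eq:equi} was proved by Lyubich \cite{Lyubich} over $\bC$ and by Favre and Rivera-Letelier \cite[Th\'eor\`eme B]{FR} in characteristic $0$. It fails in characteristic $p$ for $f(z)=z+z^p$ and $g=\Id$. Okuyama \cite{Oku} characterized \eqref{eq:equi} for $k=1$ by potential theory, and asked which targets are exceptional in positive characteristic.

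The map $z+z^p$ preserves the differential $\rd z$. Our main result shows that, in every dimension, a separable map with an exceptional target must carry a structure of this kind.

\begin{definition}
Let $f$ be separable. A {\itshape scale} for $f$ is a non-zero rational function $\theta(z;\xi_1,\dots,\xi_N)$ of a point and finitely many tangent vectors at that point, homogeneous of non-zero total degree in the vectors, such that $\theta\circ Df=\lambda\theta$ for some $\lambda\in K^*$.
\end{definition}

The {\itshape postcritical set} is the union of the images of the critical set under $f^n$, $n\ge 1$. A cycle is {\itshape repelling} if all its multipliers have absolute value $>1$.

\begin{mainth}\label{th:main}
Let $f$ be a separable endomorphism of $\bP^k$ of degree $d>1$, and let $g$ be a moving target. Suppose that one of the following holds$:$
\begin{enumerate}[\upshape(i)]
 \item $K$ has residue characteristic $0;$
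 \item $f$ and $g$ are defined over a number field$;$
 \item $f$ has a repelling cycle disjoint from the postcritical set$;$
 \item $f$ has no scale.
\end{enumerate}
Then \eqref{eq:equi} holds, and the equation $f^n=g$ has $(1+o(1))d^{kn}$ simple solutions.
\end{mainth}

Thus the solutions also equidistribute when counted without multiplicity. Conditions (iii) and (iv) place no restriction on $K$, on $g$, or on the divisibility of $n$ by the characteristic. The next result shows that scales are rare.

\begin{mainth}\label{th:scale}
\begin{enumerate}[\upshape(a)]
 \item If the coefficients of $f$ are algebraically independent over the prime field, then $f$ is separable and has no scale.
 \item If $f$ has a scale, then one of the following exists$:$ a rational pluricanonical form $\omega\ne0$ of positive weight with $f^*\omega\in K^*\omega$, or an $f$-invariant distribution of rank strictly between $0$ and $k$, defined over the perfect closure of $K(\bP^k)$.
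\end{enumerate}
\end{mainth}

For $k\ge2$, the closest earlier results concern $g=\Id$. Over $\bC$, equidistribution of periodic points is due to Briend and Duval \cite{BD}; see \cite{DDK} for its speed. Over number fields it follows at every place from \cite{BD} and Yuan's theorem \cite{Yuan}. Case (ii) gives a local proof for all moving targets, in the spirit of \cite[Theorem A]{Oku}. The arithmetic method does not extend to arbitrary absolute values: for finitely generated fields, \cite{GSYY} contains both a counterexample and a positive result at fully transcendental valuations. See also \cite{Gignac} for preimages under good reduction, and \cite{Li} for the counting of periodic points.

The one-dimensional proofs uniformize the region where $f^n$ approaches $g$. We argue differently. First we perturb the equation by $e^{-\epsilon d^n}$, which makes its solutions equidistribute up to an error $O(\epsilon)$. Then we construct a polynomial of degree $O(\epsilon^2d^n)$ which is small wherever $f^n-g$ and its Jacobian are both small. Its degree is too low for it to be small at many of the perturbed solutions. So most of them are non-degenerate, and Hensel's lemma turns them into true solutions.

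Several ideas in this construction have precedents. Pulling the target back by a fixed iterate is the device of Silverman \cite{Silverman} and Szpiro--Tucker \cite{ST}. Auxiliary differential polynomials were used in Diophantine approximation by Kolchin and by Osgood \cite{Osgood}. A count of parameters that exploits an extra codimension appears in the gcd bounds of \cite{Barrios,Matsuzawa}. The ideal $\cI_0$ of Section \ref{sec:criterion} is a first-order, approximate analogue of the ideal defining Malgrange's groupoid; cf.\ \cite{Casale}.

Section \ref{sec:facts} collects estimates for forms. Section \ref{sec:criterion} deduces \eqref{eq:equi} from an a priori bound. Section \ref{sec:proofs} verifies that bound in the four cases and proves Theorem \ref{th:scale}. Section \ref{sec:example} gives polynomial examples.

We do not classify the exceptional pairs, and we do not treat inseparable $f$. The following remains open here.

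\begin{question}
Determine the exceptional targets of maps with a scale, in positive residue characteristic. Does \eqref{eq:equi} always hold when $d$ is not a power of the characteristic of $K$?
\end{question}

\section{Background}\label{sec:facts}

Let $\Omega$ be a complete algebraically closed extension of $K$, enlarged when necessary. Every point of $\bP^k(\Omega)$ determines a point of $\sP^k$. We call elements of $\Omega$ {\itshape generic} if they have absolute value $1$ and their residues are algebraically independent over the residue field of $K$. We write $\|\cdot\|$ for the maximum norm and $[\cdot,\cdot]$ for the chordal distance, for which $f$ is $L$-Lipschitz for some $L\ge1$.

Let $X=(X_0,\dots,X_k)$ be homogeneous coordinates, and let $z=(X_i/X_0)_i$ be the coordinates on $\bA^k$. For a form $Q$, put $|Q|(x):=|Q(X)|/\|X\|^{\deg Q}$. Its supremum $\|Q\|$ is the Gauss norm, which is multiplicative.

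A {\itshape system} is a finite family $\cE$ of forms over $K$, of one degree $m\ge1$, with no common zero. The function
\[
 \phi_{\cE}:=\frac1m\log\max_{E\in\cE}|E|
\]
is continuous on $\sP^k$ and is constant on all chordal balls of some fixed radius. By the lattice form of the Stone--Weierstrass theorem, these functions span a dense subspace of $C(\sP^k)$.

Fix a lift $F=(F_0,\dots,F_k)$ of $f$. Each iterate $F^n$ is a system, and $\phi_{F^n}=\phi_f+O(d^{-n})$ for a continuous function $\phi_f$. Put
\[
 C_f:=\sup|\phi_f|,\qquad |Q|_f:=|Q|e^{-\phi_f\deg Q},\qquad \|Q\|_f:=\sup|Q|_f.
\]
Then
\begin{equation}\label{eq:compare}
 e^{-C_f\deg Q}|Q|\le|Q|_f\le e^{C_f\deg Q}|Q|,\qquad |Q\circ F|_f=|Q|_f\circ f.
\end{equation}

Given systems $\cE_1,\dots,\cE_k$, let $E_i$ be a linear combination of the members of $\cE_i$, with all the coefficients jointly generic. The common zeros of $E_1,\dots,E_k$ form a finite cycle, no point of which lies on a hypersurface defined over $K$. Let $\mu(\cE_\bullet)$ be the resulting probability measure on $\sP^k$.

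The next lemma is an elementary form of the continuity of Monge--Amp\`ere measures; cf.\ \cite{CL}.

\begin{lemma}\label{th:resultant}
Let $\psi=D^{-1}\log\max_j|Q_j|$, where the $Q_j$ are finitely many non-zero forms over $K$ of degree $D\ge1$. Then
\[
 \Bigl|\int\psi\,\rd\mu(\cE_\bullet)-\int\psi\,\rd\mu(\cE'_\bullet)\Bigr|
 \le2\sum_{i=1}^k\sup|\phi_{\cE_i}-\phi_{\cE'_i}|.
\]
\end{lemma}

\begin{proof}
We may assume that only the first system changes. Let $Q$ be a combination of the $Q_j$ and let $\ell$ be a linear form. Take the coefficients of $E_1,E_1',E_2,\dots,E_k,Q,\ell$ jointly generic. At a point algebraic over the coefficients of the other forms, each of these combinations has the largest absolute value attained in its family.

Put $\langle A_0,\dots,A_k\rangle:=\log|\operatorname{Res}(A_0,\dots,A_k)|/\prod_i\deg A_i$, which is symmetric. By Poisson's formula, replacing one entry $A$ by $A'$ changes this number by the mean of $\log|A'|/\deg A'-\log|A|/\deg A$ over the common zeros of the other entries. Hence
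\[
 \int\psi\,\rd\mu(\cE_\bullet)=\langle E_1,\dots,E_k,Q\rangle-\langle E_1,\dots,E_k,\ell\rangle,
\]
and replacing $E_1$ by $E_1'$ changes each term by at most $\sup|\phi_{\cE_1}-\phi_{\cE_1'}|$.
\end{proof}

Taking $\cE_i'=F^n$ and letting $n\to\infty$, we obtain for every system $\mathcal Q$
\begin{equation}\label{eq:MA}
 \Bigl|\int\phi_{\mathcal Q}\,\rd\mu(\cE_\bullet)-\int\phi_{\mathcal Q}\,\rd\mu_f\Bigr|
 \le2\sum_i\sup|\phi_{\cE_i}-\phi_f|.
\end{equation}
Taking $\cE_i'=X$, we obtain for every form $Q\neq0$
\begin{equation}\label{eq:CLN}
 \int\log\frac{\|Q\|}{|Q|}\,\rd\mu(\cE_\bullet)\le2\deg Q\sum_i\sup|\phi_{\cE_i}|.
\end{equation}

From now on $f$ is separable. Fix a generic $\zeta\in\Omega^k$ and put $\Sigma_n:=f^{-n}(\zeta)$. This set consists of $d^{kn}$ points, at which every non-zero element of $K(z)$ is defined and non-zero.

\begin{lemma}\label{th:shilov}
\begin{enumerate}[\upshape(a)]
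 \item For each form $B\ne0$ over $K$, we have $|B|\ge e^{-O(n+1)}$ on $\Sigma_n$. Hence $\log|b|=O(n+1)$ on $\Sigma_n$ for each $b\in K(z)^*$.
 \item For every form $Q$ over $K$ of degree $D$, we have $\|Q\|_f\le e^{O(D/d^n)}\max_{\Sigma_n}|Q|_f$, with a constant depending only on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Assume $\|B\|=1$ and $\deg B>0$, and let $x\in\Sigma_n$. Join $x$ to a point $x_1$ with $[x,x_1]=|B|(x_1)=1$. On this line $B$ has a zero $x'$ with $[x,x']^{\deg B}\le|B|(x)$. The point $f^n(x')$ lies on a hypersurface defined over $K$, so $[f^n(x'),\zeta]=1$. Thus $[x,x']\ge L^{-n}$.

(b) Put $\varphi:=Q^{d^n}/(F^n_0)^D$ and $M:=\max_{\Sigma_n}|\varphi|$. The $j$-th elementary symmetric function of $\varphi$ along the fibers of $f^n$ is a polynomial on $\bA^k$ of degree $\le jD$. Its Gauss norm is its absolute value at $\zeta$, so is at most $M^j$. It follows that $|Q(X)|^{d^n}\le M\|F^n(X)\|^D$ everywhere, with equality at a point of $\Sigma_n$. Now use $\phi_{F^n}=\phi_f+O(d^{-n})$.
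\end{proof}

\begin{lemma}\label{th:dense}
If a cycle is disjoint from the postcritical set, then its backward orbit is Zariski dense and contains no critical point.
\end{lemma}

\begin{proof}
The second assertion is clear. Let $Y$ be the closure of the backward orbit. Since $f$ is open, $f^{-1}(Y)\subset Y$, and $f$ is \'etale at the generic points of $f^{-1}(Y)$. If $Y$ had codimension $q\ge1$, the degree of the top-dimensional part of $f^{-1}(Y)$ would be $d^q$ times that of $Y$. This is impossible.
\end{proof}

\section{A criterion for equidistribution}\label{sec:criterion}

Let $K_0\subset K$ be an algebraically closed field over which $f$ and $g$ are defined. Let $y=(y_1,\dots,y_k)$ be a second set of variables, and let $u$ be a $k\times k$ matrix of variables. Put
\[
 R:=K_0(z)\otimes_{K_0}K_0(y),\qquad \cO:=R[u,(\det u)^{-1}],\qquad v:=u^{-1}.
\]
Both rings are localizations of polynomial rings. For $P\in\cO$ put
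\[
 P_n:=P(z,f^n(z),Df^n(z))\in K_0(z),\qquad |P|_n:=\max_{\Sigma_n}|P_n|,
\]
where $Df^n$ is the Jacobian matrix in the coordinates $z$. By Lemma \ref{th:shilov}(a) and the chain rule, $|P|_n\le e^{O(n^2)}$.

\begin{theorem}\label{th:criterion}
Suppose that
\begin{equation}\label{eq:apriori}
 \lim_{n\to\infty}d^{-n}\log|b-T|_n=0
\end{equation}
for every non-zero $b\in K_0[z,y]$ and every $T\in K_0[z,y,v]$ with $T(z,y,0)=0$. Then the conclusions of Theorem \ref{th:main} hold.
\end{theorem}

It suffices to prove the conclusions along each non-principal ultrafilter $\cU$ on $\bN$. We fix one, and ``for large $n$'' means for $\cU$-almost all $n$. The assumption \eqref{eq:apriori} is not used before Lemma \ref{th:nonzero}.

\subsection*{Approximate relations}
Write $P_n=Q_n/B_n$, where $Q_n,B_n$ are forms of the same degree $O(d^n)$. We can take for $B_n$ a product of $O(n)$ forms $B\circ F^i$ with $0\le i\le n$ and $B$ in a fixed finite set. If $P\in K_0[z,y,u]$, we take
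\begin{equation}\label{eq:denominator}
 B_n=X_0^{a}(F_0^n)^{\deg_yP+2\deg_uP},\qquad a=\deg_zP.
\end{equation}
By \eqref{eq:compare} and Lemma \ref{th:shilov},
\begin{equation}\label{eq:norms}
 \log|P|_n=\log\|Q_n\|_f+O(n^2)=\log\max_{\Sigma_{n-1}}|P_n|+O(n^2).
\end{equation}
For the second equality, write $B\circ F^n=(B\circ F)\circ F^{n-1}$. In particular, if $P\in K_0[z,y,u]$ and $x,f^n(x)\in\Omega^k$, then
\begin{equation}\label{eq:pointwise}
 |P_n(x)|\le e^{O(n^2)}|P|_n\max\{1,\|x\|,\|f^n(x)\|\}^{O(1)}.
\end{equation}

For $j\ge0$ define the proper radical ideal
\[
 \cI_j:=\{P\in\cO:\lim\nolimits_{\cU}d^{-n}\log|P|_{n-j}<0\}.
\]
Define endomorphisms of $\cO$ by
\begin{align*}
 \sigma P&:=P(f(z),y,uDf(z)^{-1}),\\
 \Phi P&:=P(f(z),f(y),Df(y)uDf(z)^{-1}).
\end{align*}
If $(b_a)$ is a basis of $K_0(z)$ over $f^*K_0(z)$, then $\cO=\bigoplus_ab_a\sigma(\cO)$. Since $f$ is separable, $\sigma$ is finite \'etale.

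\begin{lemma}\label{th:shift}
We have $\cI_j=\sigma(\cI_{j+1})R$ and $\Phi(\cI_j)\subset\cI_j$. There is a $c>0$, independent of $j$, such that every $P\in\cI_j$ satisfies $|P|_{n-j}\le e^{-cd^n}$ for large $n$.
\end{lemma}

\begin{proof}
Since $(\sigma P)_{n+1}=P_n\circ f$, we have $|\sigma P|_{n+1}=|P|_n$. Conversely, let $P=\sum_ab_a\sigma(P^a)$, and let $(b_a^*)$ be the dual basis for the trace form. Then
\[
 P^a_n(w)=\sum_{f(x)=w}b_a^*(x)P_{n+1}(x),
\]
so $|P^a|_n\le e^{O(n)}|P|_{n+1}$. This proves the first assertion. The second follows from $(\Phi P)_n=P_n\circ f$ and \eqref{eq:norms}. A constant $c$ exists for $j=0$ because $\cI_0$ is finitely generated. It works for every $j$ because $|P|_{n-j}=|\sigma^jP|_n$.
\end{proof}

Call a sequence $(M_j)_{j\ge0}$ of $R$-submodules of $\cO$ {\itshape compatible} if $M_j=\sigma(M_{j+1})R$ for all $j$. Sums and intersections of two compatible sequences are compatible. Let $\fm\subset R[v]$ be the ideal generated by the entries of $v$. Then $(\cI_j)$ is compatible, and so are the constant sequences $\fm^t$, $R[u]_{\le m}$ and $R[v]_{\le m}$.

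\begin{lemma}\label{th:flat}
If $N_j\subset M_j$ are compatible sequences, then each $M_j/N_j$ is flat over $R$. If these modules are finitely generated, they are locally free, of a rank independent of $j$.
\end{lemma}

\begin{proof}
Intersecting with $(\det u)^{-t}R[u]_{\le(k+1)t}$ and letting $t\to\infty$, we reduce to the finitely generated case. Then $M_0/N_0$ is the base change of $M_j/N_j$ by $\sigma^j$.

Let $Y_j\subset\Spec R$ be the closed set on which the fiber dimension of $M_j/N_j$ exceeds the generic rank. The points of $\Spec R$ are the points of $\bP^k_{K_0(y)}$ lying on no hypersurface defined over $K_0$. Taking closures in this projective space gives $\overline{Y_0}=f^{-j}(\overline{Y_j})$, and $f^j$ is \'etale at the generic points of this set. So if $Y_0\ne\emptyset$, the top-dimensional part of $\overline{Y_0}$ has degree at least $d^j$ for every $j$, which is absurd. Thus $M_0/N_0$ is locally free, and the same argument applies to every index.
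\end{proof}

In particular, $\cI_j\cap R=0$.

\begin{lemma}\label{th:prime}
The ideal $\cI_j$ is prime for all large $j$.
\end{lemma}

\begin{proof}
By Lemma \ref{th:shift}, $\Spec\cO/\cI_j$ is a finite \'etale cover of $\Spec\cO/\cI_{j+1}$. So the number of minimal primes of $\cI_j$ is non-increasing, hence constant for $j\ge j_0$, say. For such $j$, the minimal primes of $\cI_j$ are the ideals $\sigma(\mathfrak p)R$, with $\mathfrak p$ a minimal prime of $\cI_{j+1}$.

Suppose that there are at least two. Choose $P,P'\in K_0[z,y,u]\setminus\cI_{j_0}$, with $P$ in one minimal prime and $P'$ in all the others. Expand $P$ and $P'$ repeatedly in the basis $(b_a)$, select components outside $\cI_j$, and clear denominators in $z$. For every $j\ge j_0$ this gives two polynomials outside $\cI_j$ whose product lies in $\cI_j$. Their degrees in $y$ and $u$ are bounded independently of $j$.

Let $Q,Q'$ be their numerators at time $n-j$. By \eqref{eq:denominator}, these have degree at most $Cd^{n-j}$ for large $n$, with $C$ independent of $j$. By \eqref{eq:compare}, \eqref{eq:norms} and the multiplicativity of the Gauss norm,
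\[
 \log\|Q\|_f+\log\|Q'\|_f\le 4CC_fd^{n-j}-cd^n+O(n^2).
\]
When $4CC_fd^{-j}<c$, one of the two polynomials therefore lies in $\cI_j$, a contradiction.
\end{proof}

\subsection*{The auxiliary polynomial}
Assume \eqref{eq:apriori}, and let $l$ be so large that $\cI_l$ is prime. Let $\cA_m$ be the image of $R[u]_{\le m}$ in $\cO/\cI_l$. By Lemma \ref{th:flat} it is locally free, and its rank $h(m)\ge1$ does not depend on $l$.

\begin{lemma}\label{th:nonzero}
Let $\kappa$ be a field which is an $R$-algebra, and let $w$ be a $k\times k$ matrix over $\kappa$. Then multiplication by $\det(u-w)$ is an injection $\cA_{m-k}\otimes\kappa\to\cA_m\otimes\kappa$.
\end{lemma}

\begin{proof}
Let $\cB$ and $\cB_s$ be the images of $R[v]$ and $R[v]_{\le s}$ in $\cO/\cI_l$. The ring $\cB\otimes\Frac R$ is a noetherian domain. By \eqref{eq:apriori}, $\fm$ generates a proper ideal in it. By Krull's intersection theorem, for each $s$ there is a $t$ such that
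\[
 \cB_s\longrightarrow\cB/\fm^t\cB
\]
is injective over $\Frac R$. The kernel and the cokernel of this map are flat by Lemma \ref{th:flat}. So the map is injective, and remains so after tensoring with $\kappa$.

Since $\det(1-vw)$ is a unit modulo every $\fm^t$, it follows that it is not a zero divisor in $\cB\otimes\kappa$. Hence $\det(u-w)=\det u\cdot\det(1-vw)$ is not a zero divisor in the localization $(\cO/\cI_l)\otimes\kappa$. By Lemma \ref{th:flat} again, $\cA_{m-k}\otimes\kappa$ injects into this ring.
\end{proof}

Put $J:=\det(Df^l(y)u-Dg(z))$, so that $J_{n-l}=\det(Df^n-Dg)$. Write $f^l_i$ and $g_i$ for the affine components of $f^l$ and $g$.

\begin{lemma}\label{th:auxiliary}
For each $\epsilon\in(0,1)$ there are an $l$ and a polynomial $P\in K_0[z,y,u]\setminus\cI_l$ such that $\deg_yP+2\deg_uP\le4\epsilon^2d^l$ and
\begin{equation}\label{eq:identity}
 P=P'+A_0J+\sum_{i=1}^kA_i\cdot(f^l_i(y)-g_i(z))
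\end{equation}
for some $P'\in\cI_l\cap R[u]$ and $A_0,\dots,A_k\in R[u]$.
\end{lemma}

\begin{proof}
Since $h$ grows at most polynomially, there is an $m\ge k$ with
\[
 h(m)-h(m-k)\le\epsilon^{2k}h(m)/k!.
\]
Take $l$ so large that $\cI_l$ is prime and $m\le\epsilon^2d^l$. Put $\delta:=\lceil\epsilon^2d^l\rceil$.

Let $\mathfrak g\subset R$ be the ideal generated by the $f^l_i(y)-g_i(z)$. Since $g$ is dominant and $f$ is separable, $R/\mathfrak g$ is a product of fields of total degree $d^{kl}$ over $K_0(z)$. By Lemma \ref{th:nonzero},
\[
 \dim_{K_0(z)}\cA_m/(J\cA_{m-k}+\mathfrak g\cA_m)=d^{kl}(h(m)-h(m-k)).
\]
Choose $h(m)$ monomials $u^\gamma$ of degree $\le m$ that are linearly independent over $R$ in $\cA_m$. The $K_0(z)$-span of the $y^\beta u^\gamma$ with $|\beta|\le\delta$ meets $\cI_l$ only in $0$. Its dimension is
\[
 \binom{\delta+k}{k}h(m)>\frac{\epsilon^{2k}d^{kl}}{k!}h(m)\ge d^{kl}(h(m)-h(m-k)).
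\]
So a non-zero element of this span vanishes in the quotient above. Clearing its denominators in $z$ gives $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
Write $g=[G_0:\dots:G_k]$, with coprime forms of degree $d_g$ and Gauss norm $\le1$. Fix $\epsilon>0$ so small that $\epsilon<\min\{c,1\}$ and $200C_f\epsilon<1$. Take $l$ and $P$ from Lemma \ref{th:auxiliary}. The constants in $O(\epsilon)$ below depend only on $F$; the other constants may depend on $\epsilon$.

{\itshape Step 1: the perturbed equations.}
Choose $\rho\in K$ such that $r:=|\rho|$ lies in $[e^{-\epsilon d^n},2e^{-\epsilon d^n}]$. Consider the systems
\[
 \cE_i:=\{G_0F^n_i-G_iF^n_0\}\cup\{\rho X^\gamma F^n_a:|\gamma|=d_g,\ 0\le a\le k\}.
\]
They satisfy
\begin{equation}\label{eq:potential}
 \sup|\phi_{\cE_i}-\phi_f|\le\epsilon+O(d^{-n}).
\end{equation}
Let $W_n$ be the cycle of the $(d^n+d_g)^k$ common zeros of generic combinations $E_1,\dots,E_k$.

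Let $b(z)b'(y)$ be a common denominator of $P',A_0,\dots,A_k$. Choose a form $S\ne0$, divisible by $X_0$, such that $S\circ F^l$ is divisible by the product of $X_0$ and the homogenization of $b'$. Let $B$ be the product of $X_0$, the homogenization of $b$, and $S\circ G$. It is non-zero because $g$ is dominant, and it is divisible by $G_0$. By \eqref{eq:CLN}, all but a proportion $O(1/n)$ of the points $x\in W_n$ satisfy
\begin{equation}\label{eq:tame}
 |B|(x)\ge e^{-n}.
\end{equation}

Fix such an $x$, with a lift of norm $1$. The equations $E_i=0$ give $\|G_0F^n-F_0^nG\|\le r\|F^n\|$ at this lift. Since $|G_0|\ge e^{-O(n)}>r$, we get $|F^n_0|\ge|G_0|\,\|F^n\|$, and then
\begin{equation}\label{eq:close}
 \|f^n(x)\|\le e^{O(n)},\qquad\|f^n(x)-g(x)\|\le re^{O(n)}.
\end{equation}
Thus $|S|(f^n(x))=|S|(g(x))\ge e^{-O(n)}$. By the choice of $S$ and $B$, the quantities
\[
 \|x\|,\quad \|f^{n-l}(x)\|,\quad |b(x)|^{-1},\quad |b'(f^{n-l}(x))|^{-1}
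\]
are at most $e^{O(n)}$. So is $\|Df^{n-l}(x)\|$, by the Lipschitz bound.

Applying \eqref{eq:pointwise} and Lemma \ref{th:shift} to $bb'P'$ gives $|P'_{n-l}(x)|\le r$ for large $n$. Hence \eqref{eq:identity} and \eqref{eq:close} yield
\begin{equation}\label{eq:upper}
 |P_{n-l}(x)|\le e^{O(n)}\max\{r,|\det(Df^n-Dg)(x)|\}.
\end{equation}

{\itshape Step 2: most perturbed solutions are non-degenerate.}
Let $Q$ be the numerator of $P_{n-l}$, as in \eqref{eq:denominator}. For large $n$ its degree is at most $5\epsilon^2d^n$. Since $P\notin\cI_l$, \eqref{eq:norms} gives $\log\|Q\|_f=o(d^n)$ along $\cU$.

By \eqref{eq:CLN} and Markov's inequality, all but a proportion $O(\epsilon)$ of $W_n$ satisfies $|Q|(x)\ge e^{-\epsilon d^n/8}\|Q\|$. Call $x\in W_n$ {\itshape good} if it satisfies this and \eqref{eq:tame}. At a good point, \eqref{eq:compare} gives
\[
 \log|P_{n-l}(x)|\ge-(\epsilon/8+10C_f\epsilon^2+o(1))d^n\ge\tfrac14\log r.
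\]
So by \eqref{eq:upper},
\begin{equation}\label{eq:jacobian}
 |\det(Df^n-Dg)(x)|\ge r^{1/4}e^{-O(n)}.
\end{equation}

{\itshape Step 3: back to true solutions.}
Divide each $E_i$ by $G_0F_0^n$ and by its first coefficient. The perturbed equations become $H+\rho\Psi=0$, where $H:=f^n-g$. By Step 1 and the Lipschitz bound, there is a $\vartheta\in K$ with $e^{-O(n)}\le|\vartheta|\le1$ such that $H$ and $\Psi$ are analytic, and bounded by $1/|\vartheta|$, on the closed polydisk of radius $|\vartheta|$ about each good point $x$.

The power series
\[
 \vartheta H(x+\vartheta t)\qquad\text{and}\qquad\vartheta(H+\rho\Psi)(x+\vartheta t)
\]
have integral coefficients and are congruent modulo $\rho$. The second one vanishes at $t=0$. By \eqref{eq:jacobian}, both have Jacobian of absolute value $\ge r^{1/3}$ at $t=0$.

By Hensel's lemma, each of them has exactly one zero with $\|t\|<r^{1/3}$. That zero is simple and satisfies $\|t\|\le r^{2/3}$. So $x$ is a simple point of $W_n$, and there is a simple solution $x^*$ of $f^n=g$ with $\|x-x^*\|\le|\vartheta|r^{2/3}$. The uniqueness for the perturbed equation shows that $x\mapsto x^*$ is injective. Being an isolated solution of equations over $K$, the point $x^*$ lies in $\bP^k(K)$.

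{\itshape Step 4: conclusion.}
The equation $f^n=g$ has at most $(d^n+d_g)^k$ isolated solutions, counted with multiplicity. Indeed, after a linear change of the target coordinates, $G_0$ vanishes at none of them, and B\'ezout's inequality applies to the forms $G_0F_i^n-G_iF_0^n$.

Thus the simple solutions $x^*$ number $(1-O(\epsilon))d^{kn}$ and carry all but $O(\epsilon)$ of the mass of $\nu_n^g$. For a system $\mathcal Q$ and large $n$, we have $\phi_{\mathcal Q}(x^*)=\phi_{\mathcal Q}(x)$. So \eqref{eq:MA} and \eqref{eq:potential} give
\[
 \lim\nolimits_{\cU}\Bigl|\int\phi_{\mathcal Q}\,\rd\nu_n^g-\int\phi_{\mathcal Q}\,\rd\mu_f\Bigr|
 \le O(\epsilon)(1+\sup|\phi_{\mathcal Q}|).
\]
Letting $\epsilon\to0$ completes the proof.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:scale}}\label{sec:proofs}

Take $K_0=\overline{\bQ}$ in case (ii), and $K_0=K$ otherwise. If \eqref{eq:apriori} fails, then $b-T\in\cI_0$ for some $b,T$ as in Theorem \ref{th:criterion} and some ultrafilter $\cU$. We derive a contradiction in each case. Fix $t_0$ such that $P:=(b-T)(\det u)^{t_0}$ belongs to $K_0[z,y,u]$.

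\begin{lemma}\label{th:repelling}
Work over $K$ or over $\bC$. Suppose that the points sent to a repelling cycle by an iterate of $f$ with invertible differential at that point are Zariski dense. Then for all $n$ in some member of $\cU$ there are points $x_n$ such that $x_n$ and $f^n(x_n)$ stay bounded in $\bA^k$, and $P_n(x_n)$ stays away from $0$.
\end{lemma}

\begin{proof}
Choose such a point $x\in\bA^k$ with $b(x,\cdot)\not\equiv0$. Say $f^j(x)$ is repelling of period $q$. Let $\chi$ be the local inverse of $f^j$ sending $f^j(x)$ to $x$, and let $\psi$ be the local inverse of $f^q$ fixing $f^j(x)$. For some $n_0\ge0$, $\cU$-almost all $n$ have the form $j+qt+n_0$.

Choose $w$ near $f^j(x)$ such that $f^{n_0}$ is \'etale at $w$, $f^{n_0}(w)\in\bA^k$, and $b(x,f^{n_0}(w))\ne0$. Put $x_n:=\chi(\psi^t(w))$. Then $x_n\to x$, $f^n(x_n)=f^{n_0}(w)$, and $Df^n(x_n)^{-1}\to0$. Hence $(b-T)_n(x_n)$ tends to $b(x,f^{n_0}(w))\ne0$, while $|\det Df^n(x_n)|\to\infty$.
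\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} in case {\upshape(iii)}]
By Lemma \ref{th:dense}, Lemma \ref{th:repelling} applies. Its conclusion contradicts \eqref{eq:pointwise}, since $P\in\cI_0$.
\end{proof}

In characteristic $0$ we use two classical results. First, the repelling periodic points of an endomorphism of $\bP^k(\bC)$ of degree $>1$ are Zariski dense. Indeed, they equidistribute towards a measure that charges no proper algebraic subset \cite{BD}. Second, the Skolem--Mahler--Lech theorem \cite{Lech} states the following. A non-zero exponential polynomial $\sum_ic_i(t)\alpha_i^t$ over a field of characteristic $0$ has finitely many zeros $t\in\bN$, provided that no $\alpha_i/\alpha_j$ with $i\neq j$ is a root of unity.

\begin{proof}[Proof of Theorem \ref{th:main} in cases {\upshape(i)} and {\upshape(ii)}]
The coefficients of $f$ generate a field that embeds in $\bC$. So $f$ has a cycle over $K_0$ with non-zero multipliers. We may assume that the coordinates were chosen with this cycle in $\bA^k$.

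Let $x_0$ be a point of the cycle, and let $f^q(x_0)=x_0$. Let $\Gamma$ be the group generated by the eigenvalues of $Df^q(x_0)$. Replacing $q$ by a multiple, we may assume that $\Gamma$ is torsion-free. We may also assume that the residues of its elements of absolute value $1$ form a torsion-free group. For some $n_0\ge0$, $\cU$-almost all $n$ have the form $n_0+qt$.

Fix one Taylor coefficient at $x_0$, and let $a(t)$ be its value for $P_{n_0+qt}$. The jets of $f^{qt}$ at $x_0$ are given by the $t$-th power of a matrix with eigenvalues in $\Gamma$. Therefore $a(t)=\sum_ic_i(t)\alpha_i^t$, with $c_i\in K_0[t]$ and distinct $\alpha_i\in\Gamma$. By \eqref{eq:pointwise} and Cauchy's estimate on a polydisk of radius $e^{-O(n)}$ about $x_0$, we have $|a(t)|\le e^{-cd^n/2}$ for $\cU$-almost all $n$.

We claim that if $a\not\equiv0$, then $|a(t)|\ge e^{-O(t)}$ for all large $t$.

In case (ii), $a(t)$ lies in a fixed number field and has logarithmic height $O(t)$. It is non-zero for large $t$, by the Skolem--Mahler--Lech theorem. So the claim is Liouville's inequality.

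In case (i), divide by an $\alpha_i^t$ of largest absolute value. The terms with $|\alpha_i|<1$ then tend to $0$. Group the other terms by the residue of $\alpha_i$. Since the residue characteristic is $0$, their sum is $\sum_j\beta_j^tA_j(t)$, where the $\beta_j\in\Gamma$ have distinct residues and the $A_j$ are restricted power series, not all zero. Scale so that the largest Gauss norm of an $A_j$ is $1$. The reduction is then a non-zero exponential polynomial, to which the Skolem--Mahler--Lech theorem applies. So the sum has constant non-zero absolute value for large $t$, and the claim follows.

Thus $a\equiv0$ for every Taylor coefficient, and $P_n\equiv0$ for $\cU$-almost all $n$. These are algebraic identities over a finitely generated field. Embedding that field in $\bC$, we contradict Lemma \ref{th:repelling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} in case {\upshape(iv)}]
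Choose $m$ such that $b-T\in M:=\cI_0\cap R[v]_{\le m}$. Since $\cI_0\cap R=0$, the module $M$ is not graded by the degree in $v$. We construct a scale from it.

By Lemma \ref{th:flat}, $M$ is a direct summand of $R[v]_{\le m}$, of rank $s$, say. As $R$ is factorial, $\bigwedge^sM$ has a generator $\pi\in\bigwedge^sR[v]_{\le m}$, and the coordinates of $\pi$ generate the unit ideal. We have $\Phi(M)\subset M$, and $\Phi$ acts semilinearly on $R[v]_{\le m}$ through an invertible matrix. Hence $\Phi\pi=\varphi\pi$ for a unit $\varphi\in R$. Every unit of $R$ has the form $\varphi_1(z)\varphi_2(y)$.

Since $M$ is not graded, $\pi$ is not homogeneous. So it has non-zero homogeneous components $\pi',\pi''$ of different degrees $a',a''$. Both satisfy the same equation as $\pi$.

Identify $P_1\wedge\dots\wedge P_s$ with the polynomial $\det(P_i(v^{(j)}))$ in $s$ matrices $v^{(j)}$. Substitute $v^{(j)}=\xi^{(j)}\eta^{(j)}$, where $\xi^{(j)},\eta^{(j)}$ are new $k\times k$ matrices of variables. Then $\pi'$ becomes a non-zero element of
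\[
 K(z)[\xi]_{a'}\otimes_KK(y)[\eta]_{a'}.
\]
Since $\Phi v=Df(z)vDf(y)^{-1}$, this element is fixed by $\Lambda_1\otimes\Lambda_2$, where
\begin{align*}
 \Lambda_1t&:=\varphi_1^{-1}\,t(f(z),Df(z)\xi),\\
 \Lambda_2t&:=\varphi_2^{-1}\,t(f(y),\eta Df(y)^{-1}).
\end{align*}

Both operators are injective and $K$-linear. Write $\pi'$ as a sum of the least possible number of pure tensors. The span of the left factors is determined by $\pi'$, so $\Lambda_1$ maps it onto itself. Thus $\Lambda_1$ has an eigenvector $t'\in K(z)[\xi]_{a'}$ with non-zero eigenvalue. In the same way it has such an eigenvector $t''\in K(z)[\xi]_{a''}$. Regarding the columns of the $\xi^{(j)}$ as tangent vectors, we see that $t'/t''$ is a scale of degree $a'-a''\ne0$.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\begin{proof}[Proof of Theorem \ref{th:scale}{\upshape(a)}]
Let $\theta$ be a scale with constant $\lambda$, and let $x$ be a fixed point outside the postcritical set. By Lemma \ref{th:dense}, $\theta$ is regular and non-zero at the generic point of the fiber over some iterated preimage of $x$. The iterate is \'etale at that preimage, so the same holds over $x$.

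The restriction of $\theta$ to the fiber over $x$ is a quotient of coprime homogeneous polynomials, each an eigenvector of $Df(x)$. Hence $\lambda=\prod_i\lambda_i^{n_i}$, where the $\lambda_i$ are the multipliers at $x$ and $\sum_in_i\ne0$. So there is no scale if $f$ has two fixed points outside the postcritical set whose $2k$ multipliers are multiplicatively independent.

The endomorphisms fixing $[1:0:\dots:0]$ and $[0:1:0:\dots:0]$ form an irreducible family. By a dimension count, a map with algebraically independent coefficients is conjugate to a generic member of it. The requirements above are countably many open conditions on this family, and each is non-empty.

For the multipliers, take
\[
 F_j=X_j^d+X_j(\alpha_jX_0^{d-1}+\beta_jX_1^{d-1}),\qquad\alpha_0=\beta_1=0.
\]
The multipliers at the two points are the remaining $\alpha_j$ and $\beta_j$.

For separability and the postcritical condition, take conjugates of $(h(z_1),\dots,h(z_k))$. If $d\ne0$ in $K$, use $h(z)=z^d$ and the fixed point $(1,\dots,1)$. If $d=0$ in $K$, use $h(z)=z^d+z$ and the origin.
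\end{proof}

For part (b) we recall Kempf's theorem \cite{Kempf}. Let $t\ne0$ be a vector in a representation of $\mathrm{SL}_k$ over a perfect field, at which all homogeneous invariants of positive degree vanish. Then the optimal destabilizing one-parameter subgroups of $t$ determine a non-trivial flag over that field. The flag depends only on the line spanned by $t$, depends equivariantly on $t$, and is compatible with field extensions.

\begin{proof}[Proof of Theorem \ref{th:scale}{\upshape(b)}]
Write the scale as $t'/t''$, with coprime homogeneous $t',t''\in K(z)[\xi]$. Then there is a $\varphi\in K(z)^*$ such that
\[
 t'\circ Df=\lambda\varphi t',\qquad t''\circ Df=\varphi t''.
\]
If $t'$ or $t''$ is unstable for $\mathrm{SL}_k$, its Kempf flag over the perfect closure of $K(z)$ is invariant under $Df$. Any proper non-zero member of the flag is the required distribution.

Otherwise there are homogeneous invariants $I',I''$ over $K$ with $I'(t')\ne0$ and $I''(t'')\ne0$. Taking powers, we may assume that they have the same degree $e>0$. For a matrix $A$ we have $I'(t'\circ A)=(\det A)^{e\deg t'/k}I'(t')$, and likewise for $I''$. Therefore
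\[
 \omega:=\frac{I'(t')}{I''(t'')}(\rd z_1\wedge\dots\wedge\rd z_k)^{e(\deg t'-\deg t'')/k}
\]
has non-zero weight and satisfies $f^*\omega=\lambda^e\omega$. Replace $\omega$ by its inverse if the weight is negative.
\end{proof}

\section{The case of polynomial maps}\label{sec:example}

Let $K$ have odd characteristic $p$. Our first example shows that Theorem \ref{th:main} applies to maps defined over finite fields, which have no repelling cycles.

\begin{example}
Let $h(z)=z^2+c$ with $c\ne0,-2$, and let $f=(h(z_1),\dots,h(z_k))$. We check that $f$ has no scale, so that \eqref{eq:equi} holds for every moving target.

Suppose that $f$ has a scale. Since $Df$ is diagonal, comparing one monomial of its numerator with one of its denominator gives
\[
 (\varphi\circ f)\prod_ih'(z_i)^{a_i}=\lambda\varphi
\]
for some $\varphi\in K(z_1,\dots,z_k)^*$ and integers $a_i$, not all zero. Choose $i$ with $a:=a_i\neq0$, and take leading coefficients at $z_j=\infty$ successively for $j\ne i$. We get a one-variable identity $(\varphi_0\circ h)(h')^a=\lambda'\varphi_0$.

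Let $S\subset K$ be the set of zeros and poles of $\varphi_0$. It contains $0$ or $c$, and $S\setminus\{0\}=h^{-1}(S)\setminus\{0\}$. Thus $\#(S\setminus\{0\})=2\#(S\setminus\{c\})$. This forces either $S=\{0\}$ and $c=0$, or $S=\{c,-c\}$ and $c=-2$. Both are excluded.
\end{example}

The second example shows that some hypothesis is needed in Theorem \ref{th:main}, and that the degeneracy can be concentrated in a single direction.

\begin{example}
The map $f(z,w)=(2z+w^p,\,w+z^p)$ extends to a separable endomorphism of $\bP^2$ of degree $p$. It has good reduction, so $\mu_f=\delta_{\can}$, and $\rd w$ is a scale.

Write $f=\Id+N$, where $N(z,w)=(z+w^p,z^p)$. Since $N$ is additive, $f^n=\Id+N^n$ whenever $n$ is a power of $p$. The only zero of $N^n$ is the origin, which therefore has multiplicity $p^{2n}$. Hence $\nu_n^{\Id}\to\delta_{(0,0)}\neq\mu_f$ along the powers of $p$.

The differential of $N^n$ has rank one. So all $p^{2n}$ affine solutions form a curvilinear scheme, although the degree of $f^n$ is only $p^n$.
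\end{example}

\begin{thebibliography}{99}

\bibitem{Barrios} B.~Barrios, {\itshape An upper bound for the generalized greatest common divisor of rational points}, arXiv:2411.06050.

\bibitem{BD} J.-Y.~Briend and J.~Duval, {\itshape Exposants de Liapounoff et distribution des points p\'eriodiques d'un endomorphisme de $\mathbb{CP}^k$}, Acta Math. {\bf 182} (1999).

\bibitem{Casale} G.~Casale, {\itshape Enveloppe galoisienne d'une application rationnelle de $\bP^1$}, Publ. Mat. {\bf 50} (2006).

\bibitem{CL} A.~Chambert-Loir, {\itshape Mesures et \'equidistribution sur les espaces de Berkovich}, J. Reine Angew. Math. {\bf 595} (2006).

\bibitem{DDK} H.~de Th\'elin, T.-C.~Dinh and L.~Kaufmann, {\itshape Exponential equidistribution of periodic points for endomorphisms of $\bP^k$}, arXiv:2409.19787.

\bibitem{FR} C.~Favre and J.~Rivera-Letelier, {\itshape Th\'eorie ergodique des fractions rationnelles sur un corps ultram\'etrique}, Proc. Lond. Math. Soc. {\bf 100} (2010).

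\bibitem{Gignac} W.~Gignac, {\itshape Equidistribution of preimages over nonarchimedean fields for maps of good reduction}, arXiv:1208.5716.

\bibitem{GSYY} R.~Guo, L.~Shang, C.~Yang and X.~Yuan, {\itshape Equidistribution of small points over finitely generated fields}, arXiv:2609.07716.

\bibitem{Kempf} G.~Kempf, {\itshape Instability in invariant theory}, Ann. of Math. {\bf 108} (1978).

\bibitem{Lech} C.~Lech, {\itshape A note on recurring series}, Ark. Mat. {\bf 2} (1953).

\bibitem{Li} X.~Li, {\itshape Counting periodic points of rational self-maps of projective varieties}, arXiv:2611.32875.

\bibitem{Lyubich} M.~Lyubich, {\itshape Entropy properties of rational endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems {\bf 3} (1983).

\bibitem{Matsuzawa} Y.~Matsuzawa, {\itshape Growth of generalized greatest common divisors along orbits of self-rational maps on projective varieties}, arXiv:2507.05027.

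\bibitem{Oku} Y.~Okuyama, {\itshape Adelic equidistribution, characterization of equidistribution, and a general equidistribution theorem in non-archimedean dynamics}, arXiv:1302.4303.

\bibitem{Osgood} C.~Osgood, {\itshape An effective lower bound on the ``Diophantine'' approximation of algebraic functions by rational functions}, Mathematika {\bf 20} (1973).

\bibitem{Silverman} J.~Silverman, {\itshape Integer points, Diophantine approximation, and iteration of rational maps}, Duke Math. J. {\bf 71} (1993).

\bibitem{ST} L.~Szpiro and T.~Tucker, {\itshape Equidistribution and generalized Mahler measures}, in Number Theory, Analysis and Geometry, Springer (2012).

\bibitem{Yuan} X.~Yuan, {\itshape Big line bundles over arithmetic varieties}, Invent. Math. {\bf 173} (2008).

\end{thebibliography}

\end{document}
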